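\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{Tr}

\title{Detecting Objects Hidden in a Markov Random Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

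\begin{document}
\maketitle

\begin{abstract}
An object covers part of an image of $n$ pixels whose background is an unknown Markov random field, Gaussian or finite-valued. We find the exact detection boundary, and one test that attains it without knowing the background or the content, position and size of the object. The contrast between two textures contributes information proportional to the volume of the object. The seam around the object contributes information proportional to its perimeter, and no choice of content can remove it. Unless the background is white noise, every object of regular shape is therefore detectable once its perimeter passes a sharp threshold of order $\log n$. Regularity cannot be dropped: in a weakly dependent finite-valued background, objects of any size with a frayed edge can be hidden perfectly.
\end{abstract}

\section{Introduction}

Finding a flaw in a fabric, a lesion in a scan or a pasted region in a photograph amounts to deciding whether a small part of a textured image does not belong there. Most of the minimax theory for such questions takes the background to be independent noise. Arias-Castro, Bubeck, Lugosi and Verzelen \cite{ABLV} brought texture into this theory. They determined, up to constant factors, when a piece of a Gaussian Markov random field can be told from surrounding white noise. They left open the exact constants, objects with more general dependence, and the realistic case of \emph{texture over texture}, in which the background is dependent too.

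We solve the last problem, with exact constants and for general objects, when the background is a fixed but unknown Markov random field. The solution has a term with no counterpart in white noise. An object cuts the dependence between the two sides of its boundary, and this \emph{seam} reveals it even when there is no contrast at all.

\subsection{The model and the testing problem}\label{sec:model}

Let $d\ge2$, $V=\{1,\dots,m\}^d$ and $n=m^d$. Distances on $\Z^d$ are in the supremum norm $|\cdot|$. An integer $h\geq1$ is given. A \emph{background} is a stationary law $\nu$ on $A^{\Z^d}$ of one of two types.
\begin{itemize}
\item[(G)] $A=\R$, and $\nu$ is a centered Gaussian Markov random field of range at most $h$. That is, its spectral density is $f_0=1/q$, where $q$ is a positive trigonometric polynomial with coefficients $q_v=0$ for $|v|>h$.
\item[(F)] $A$ is finite, and $\nu$ is a Gibbs measure for a real-valued translation-invariant potential of range at most $h$. Moreover $\nu$ is \emph{Bernoulli}, meaning that it is a translation-equivariant measurable image of an i.i.d.\ field.
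\end{itemize}
Type (F) allows phase transitions. For instance, the Ising and Potts models with constant boundary condition are Bernoulli at every temperature \cite{HJL}. We call $\nu$ \emph{white} if its coordinates are independent.

Let $\xi\sim\nu$. We observe an image $X\in A^V$. Under the null hypothesis, $X=\xi_V$. Under the alternative, there are a set $S\subset V$ and an \emph{object} $Y\in A^S$, independent of $\xi$, such that
\[
X_S=Y,\qquad X_{V\setminus S}=\xi_{V\setminus S}.
\]
We write $\P_0$ for the null law and $\P_{S,\lambda}$ for the law of $X$ when $Y\sim\lambda$. This is the model of \cite{ABLV}, with white noise replaced by $\nu$ and with no restriction on $\lambda$.

For a finite nonempty $S\subset\Z^d$, let $\ell=\ell(S)$ be the side of the smallest cube containing $S$. Let $b=b(S)$ be its \emph{perimeter}, the number of nearest-neighbor edges from $S$ to $S^c$. The set $S$ is known to lie in a translation-invariant family $\cS$. Let $N(b)$ be the number of members of $\cS$ with perimeter $b$, counted up to translation (and $N(b)=1$ if there are none). We call $\cS$ a \emph{class of blobs} if, for some constant $\kappa$,
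\begin{equation}\label{eq:blob}
\ell(S)\,b(S)\le\kappa|S|\ \text{ for all }S\in\cS,\qquad\text{and}\qquad \log N(b)=o(b).
\end{equation}
Cubes are an example, and so are all convex sets of bounded aspect ratio (Section~\ref{sec:convex}). The candidate regions form the class $\cC$ of all $S\in\cS$ that lie at distance more than $h$ from $V^c$ and have $\ell(S)\le m/\log^4n$.

\subsection{Tests and their risk}

Given a collection $\cA$ of pairs $(S,\lambda)$, the risk of a test $\psi:A^V\to\{0,1\}$ and the minimax risk are
\[
R_\cA(\psi)=\P_0\{\psi=1\}+\sup_{(S,\lambda)\in\cA}\P_{S,\lambda}\{\psi=0\},\qquad R_\cA^*=\inf_\psi R_\cA(\psi).
\]
Limits are taken as $n\to\infty$ with $\nu$ fixed. The infimum includes tests that know $\nu$. The test $\hat\psi$ that we construct depends only on $A$, $h$ and $\cS$.

We say that \emph{the boundary is $D=\log n$} if, for every $\eps\in(0,1)$, the risk of $\hat\psi$ tends to $0$ when $D\ge(1+\eps)\log n$ and the minimax risk tends to $1$ when $D\le(1-\eps)\log n$. In all our results the relevant quantity is the Kullback--Leibler divergence
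\[
D_S(\lambda)=\KL(\P_{S,\lambda}\,\|\,\P_0).
\]
Its minimum over all contents is denoted $U_S=\min_\lambda D_S(\lambda)$. For a non-white background and a class of blobs, we prove that $U_S\asymp b(S)$, that the boundary for arbitrary content is $U_S=\log n$, and that the boundary for a piece of a stationary texture $\mu$ is $D_S(\mu_S)=\log n$.

\subsection{Example: a Gaussian texture over a Gaussian texture}\label{sec:exG}

Let $\nu$ be of type (G), with covariance $\Gamma=(\gamma_{i-j})$ and precision $Q=(q_{i-j})$. Their principal submatrices on $S$ are $\Gamma_S$ and $Q_S$. Let the object be a piece of a centered stationary Gaussian field whose spectral density lies in
\[
\fF_\tau=\Big\{f(\omega)=\sum_v\hat f_v\,e^{\mathrm i\langle v,\omega\rangle}\ \text{even}:\quad \tau^{-1}\le f\le\tau,\quad \sum_v|v|^2|\hat f_v|\le\tau\Big\}.
\]
This field need not be Markov. With $\int$ denoting the average over the torus, put
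\[
K(f)=\frac12\int\Big(\frac f{f_0}-1-\log\frac f{f_0}\Big),\qquad L_S=\tr(Q_S\Gamma_S-I)-\tfrac12\log\det(Q_S\Gamma_S).
\]

\begin{cor}\label{cor:G}
Let $\nu$ be of type (G) and not white. Let $r=r_n\ge0$ be a value taken by $K$ on $\fF_\tau$. Suppose that $S\in\cC$ is an unknown cube of side $\ell=\ell_n$, and that the object has an unknown spectral density $f\in\fF_\tau$ with $K(f)\ge r$. Then $L_S\asymp\ell^{d-1}$, and the boundary is
\[
\ell^d\,r+L_S=\log n .
\]
\end{cor}

In white noise, some positive contrast is needed at every size, and \cite{ABLV} finds its order. Here the required contrast drops to zero as soon as $\ell^{d-1}$ exceeds a constant multiple of $\log n$.

For arbitrary content the boundary is fully explicit. Take the isotropic nearest-neighbor field with unit variance, and let $\sigma^2<1$ be the conditional variance of a site given the others. Then, for every $S$,
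\begin{equation}\label{eq:nn}
U_S=\frac{\sigma^{-2}-1}{4d}\,b(S).
\end{equation}
The largest cube that can be hidden, by any content at all, thus has $\ell^{d-1}\sim2\log n/(\sigma^{-2}-1)$.

\subsection{Example: an object in an Ising texture}

For finite $A$ and a stationary law $\mu$, let $K(\mu)=\lim|S|^{-1}\KL(\mu_S\|\nu_S)$, the limit being along growing cubes.

\begin{cor}\label{cor:F}
Let $\nu$ be the plus phase of the zero-field Ising model at any inverse temperature $\beta>0$. In (a)--(c), $S\in\cC$ is an unknown cube of side $\ell$.
\begin{itemize}
\item[(a)] If the object comes from the plus phase $\mu$ at $\beta'\ne\beta$, the boundary is $\ell^dK(\mu)=\log n$.
\item[(b)] If it comes from $\mu=\nu$ or from the minus phase $\mu$ at $\beta$, the boundary is $D_S(\mu_S)=\log n$, and $D_S(\mu_S)\asymp\ell^{d-1}$.
\item[(c)] If its content is arbitrary, the boundary is $U_S=\log n$, and $U_S\asymp\ell^{d-1}$.
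\item[(d)] If $2d\tanh(2d\beta)<1$, an object of random connected shape containing any prescribed cube can be inserted without changing the law of the image.
\end{itemize}
\end{cor}

\subsection{Related work}

Exact boundaries are well known for a region of elevated mean in independent noise \cite{ADH,Walther,KMW}. With a dependent background, they are known for a bump in the mean of a stationary Gaussian series \cite{EMPW} and for an external field in an Ising model \cite{BMR}. Scan statistics for $M$-dependent fields are studied in \cite{KKM}. These papers concern signals that accumulate over the volume of the region. Detecting correlations among otherwise independent variables is the subject of \cite{ABL} and of \cite{ABLV}, which is the closest work. For the large applied literature on anomalies in textures, see \cite{EDMD}. We know of no earlier detection boundary for a texture over a texture in dimension $d\ge2$.

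Several of our tools come from elsewhere. The quantity $L_S$ is the \emph{lautum information} \cite{PV} between the inside and the outside of $S$. The quantity $U_S$ is their \emph{umlaut information}, for which Girardi et al.\ \cite{Umlaut} found the closed form \eqref{eq:rho} and an interpretation as a Stein exponent when many independent copies are observed. Here there is a single seam, in an unknown place, in a dependent field. Surface-order information in Markov fields also appears in large deviations \cite{FO} and in area laws for mutual information \cite{WVHC}.

Our test fits the numerator of a likelihood ratio on separate data, as in \cite{WRB}, and uses a universal code, as in \cite{Ziv}. The lower bound is a truncated second moment argument in the manner of \cite{IS}. Concentration of Bernoulli fields goes back to \cite{MS}. The construction in Section~\ref{sec:frayed} adapts the recursion of the perfect samplers in \cite{HS,AJ}.

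\subsection{Contribution and outline}

Section~\ref{sec:prelim} shows that the seam carries information of the order of the perimeter, and gives a general lower bound. Section~\ref{sec:arb} finds the exact boundary for arbitrary content, and Section~\ref{sec:tex} does so for textured content. Section~\ref{sec:shapes} concerns shapes. It shows that $o(b)$ in \eqref{eq:blob} cannot be relaxed to $O(b)$ in general, although it can for some strongly dependent backgrounds. Section~\ref{sec:disc} lists what remains open, and Section~\ref{sec:proofs} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation for Markov random fields}

Densities are with respect to counting or Lebesgue measure. In both types, the conditional density of $\xi_S$ given $\xi_{S^c}=x$ is
\[
p_S(y\,|\,x)=\frac{e^{-H_S(y,x)}}{Z_S(x)},\qquad H_S(y,x)=\sum_{B\cap S\ne\emptyset}\Phi_B(y_S\,x_{S^c}),
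\]
where $\Phi_B$ depends only on the sites of $B$ and vanishes if $B$ has diameter more than $h$. In type (G) we have $H_S(y,x)=\frac12y^\top Q_Sy+y^\top w$, with $w=Q_{S,S^c}\,x$.

Let $\Delta$ be the set of sites of $S$ within distance $h$ of $S^c$, and $\Delta'$ the set of sites of $S^c$ within distance $h$ of $S$. Then $p_S(y|x)$ depends on $x$ only through $x_{\Delta'}$. Below, $c$ and $C$ are positive constants that depend only on $d$, $h$, $\nu$ and the classes of shapes and textures. For every $S$ and $v\neq0$,
\begin{equation}\label{eq:geom}
|\Delta|+|\Delta'|\le Cb,\qquad |S|/\ell\le|S\setminus(S+v)|\le d|v|\,b,\qquad |S|\le\ell b.
\end{equation}
The lower bound holds because a line $i+\Z v$ contains at most $\ell$ sites of $S$. For blobs, the isoperimetric inequality $b\ge2d|S|^{(d-1)/d}$ and \eqref{eq:blob} give $|S|\asymp\ell^d$ and $b\asymp\ell^{d-1}$.

\subsection{The information in the seam}

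Define a probability density on $A^S$ and a number by
\begin{equation}\label{eq:rho}
\rho_S(y)=\exp\big(U_S+\E\log p_S(y|\xi)\big),\qquad U_S=-\log\int\exp\big(\E\log p_S(y|\xi)\big)\,dy.
\end{equation}
Equivalently, $\rho_S=e^{-\bar H_S}/\bar Z_S$ with $\bar H_S(y)=\E H_S(y,\xi)$. This is the Gibbs distribution in which every interaction across the seam is replaced by its average over the outside. Put
\[
G_S(y,x)=\log\frac{\rho_S(y)}{p_S(y|x)},\qquad J=\log\frac{\lambda(Y)}{p_S(Y|\xi)}\quad\text{where $Y\sim\lambda$ is independent of $\xi$}.
\]
Thus $J$ is the log-likelihood ratio under $\P_{S,\lambda}$, and $\E J=D_S(\lambda)$. By \eqref{eq:rho},
\begin{equation}\label{eq:equalizer}
\E\,G_S(y,\xi)=U_S\ \text{ for every }y,\qquad\text{and hence}\qquad D_S(\lambda)=U_S+\KL(\lambda\|\rho_S).
\end{equation}
So \eqref{eq:rho} agrees with our earlier definition of $U_S$, and $\rho_S$ is the best camouflage. The first identity says more: the likelihood ratio designed against $\rho_S$ has the same expected logarithm against every content.

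\begin{prp}\label{prp:area}
For every finite $S$ we have $U_S\le Cb$. If $\nu$ is not white, then $U_S\ge c|S|/\ell$, so that $U_S\asymp b$ for blobs. In type (G), $\rho_S=\cN(0,Q_S^{-1})$ and
\[
U_S=\tfrac12\tr(Q_S\Gamma_S-I)=-\tfrac12\sum_vq_v\gamma_v\,|S\setminus(S+v)|.
\]
\end{prp}

\subsection{A general lower bound}

Let $\cA(S,\lambda)$ be the collection of all translates of the pair $(S,\lambda)$ whose set lies in $\cC$. The next bound uses only the Markov property.

\begin{prp}\label{prp:lower}
Let $S_n\in\cS$ have $\ell(S_n)=n^{o(1)}$, and let $\lambda_n$ be a density on $A^{S_n}$. If $\P\{J>(1-\eps)\log n\}\to0$ for some $\eps>0$, then $R^*_{\cA(S_n,\lambda_n)}\to1$.
\end{prp}

\section{Arbitrary content}\label{sec:arb}

\subsection{Lower bound}

\begin{thm}\label{thm:lower}
Let $\nu$ be non-white, let $\cS$ be a class of blobs, and fix $\eps\in(0,1)$. If $S_n\in\cS$ and $U_{S_n}\le(1-\eps)\log n$, then $R^*_{\cA(S_n,\rho_{S_n})}\to1$.
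\end{thm}

Only the position of the object is unknown in this bound.

\subsection{Upper bound: a conditional likelihood scan}\label{sec:test}

Let $V_1$ and $V_2$ be the cubes of side $\lfloor m/3\rfloor$ at two opposite corners of $V$. For large $n$, each $S\in\cC$ misses one of them. Let $V(S)$ be the first one that it misses. From the data in $V(S)$ we estimate the potential and the local marginals of $\nu$, as specified in Section~\ref{sec:est}, and obtain plug-in versions $\hat p_S$ and $\hat\rho_S$.

Let $\hat g_S$ be a further probability density on $A^S$ that depends on the data only through $X_{V(S)}$. Any choice works in this section, and we fix one in Section~\ref{sec:dict}. Set
\[
T_S=\log\frac{\hat\rho_S(X_S)+\hat g_S(X_S)}{2\,\hat p_S(X_S\,|\,X)},\qquad
t_S=\log n+\log\big(b^2N(b)\big)+\frac{b+\log n}{\sqrt{\log n}}.
\]
The test $\hat\psi$ rejects if $T_S>t_S$ for some $S\in\cC$. In type (G) it also rejects if
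\begin{equation}\label{eq:wild}
\max_{i\in V}|X_i|>\log n,\qquad\text{or}\qquad\|X_{\Delta}\|_2^2>(b+\log n)^{3/2}\ \text{ for some }S\in\cC.
\end{equation}

\begin{thm}\label{thm:upper}
Suppose that $\log N(b)=O(b)$, and fix $\eps>0$. Then $\P_0\{\hat\psi=1\}\to0$, and $R_\cA(\hat\psi)\to0$ when $\cA$ consists of all pairs $(S,\lambda)$ with $S\in\cC$, $\lambda$ any law on $A^S$, and
\begin{equation}\label{eq:general}
U_S\ge(1+\eps)\log n+\log N(b)+\eps b.
\end{equation}
If $\nu$ is not white and $\cS$ is a class of blobs, \eqref{eq:general} may be replaced by $U_S\ge(1+\eps)\log n$.
\end{thm}

Theorems~\ref{thm:lower} and~\ref{thm:upper} match. The content may be chosen by an adversary who knows $\nu$ and the test. In a white background, $U_S=0$ and the choice $\lambda=\nu_S$ hides an object of any size. By Proposition~\ref{prp:area}, white backgrounds are the only ones in which blobs of any size can be hidden.

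\section{Textured content}\label{sec:tex}

We now take $\lambda=\mu_S$, the marginal of a stationary law $\mu$, and write $D_S(\mu)$ for $D_S(\mu_S)$. The texture $\mu$ ranges over a class $\fM$, defined as follows.
\begin{itemize}
\item In type (G), $\fM$ consists of the centered Gaussian laws with spectral density in $\fF_\tau$, for some $\tau$.
\item In type (F), $\fM$ is any finite set of stationary ergodic laws, in which those with $K(\mu)=0$ are assumed to be Bernoulli.
\end{itemize}
The test does not know $\fM$. By the variational principle, $K(\mu)=0$ exactly when $\mu$ is a Gibbs measure for the potential of $\nu$. This case covers patches of the background texture and of its other phases.

\subsection{A universal choice of numerator}\label{sec:dict}

In type (G), consider the positive even trigonometric polynomials of degree at most $\ell^{1/3}$ in each variable whose coefficients lie in $\ell^{-d-1}\Z\cap[-\ell,\ell]$. Each is the spectral density of a Gaussian field. Let $\hat g_S$ be the average of the marginal densities of these fields on $S$.

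In type (F), consider triples $(r,z,\eta)$, where $r\ge1$, $z\in\{0,\dots,r-1\}^d$, and $\eta$ is a law on $A^{\{0,\dots,r-1\}^d}$ with positive rational weights. Tile $\Z^d$ by cubes of side $r$ with corners in $z+r\Z^d$. Let $g^{r,z,\eta}$ be the law under which the tiles are i.i.d.\ with law $\eta$. Fix a positive probability $\pi$ on the countable set of triples, and let $g^*=\sum\pi(r,z,\eta)\,g^{r,z,\eta}$. With $S^\circ=S\setminus\Delta$, put
\[
\hat g_S(y)=\tfrac12\,g^*_S(y)+\tfrac12\,g^*_\Delta(y_\Delta)\,\hat p_{S^\circ}(y_{S^\circ}\,|\,y_\Delta).
\]
The first term is aimed at a foreign texture. The second is aimed at a phase of the background, and codes only the boundary layer.

\subsection{Matching bounds}

\begin{thm}\label{thm:texture}
Let $\nu$ be non-white, let $\cS$ be a class of blobs, and fix $\eps\in(0,1)$.
\begin{itemize}
\item[(a)] If $S_n\in\cS$, $\mu_n\in\fM$ and $D_{S_n}(\mu_n)\le(1-\eps)\log n$, then $R^*_{\cA(S_n,(\mu_n)_{S_n})}\to1$.
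\item[(b)] $R_\cA(\hat\psi)\to0$ for $\cA=\{(S,\mu_S):S\in\cC,\ \mu\in\fM,\ D_S(\mu)\ge(1+\eps)\log n\}$.
\end{itemize}
\end{thm}

So nothing is lost, to first order, by not knowing either texture. The divergence is evaluated as follows.

\begin{prp}\label{prp:eval}
Let $\nu$ be non-white, and let $S$ run through a class of blobs with $b\to\infty$. In type (G), $U_S\le L_S\le2U_S$ and, uniformly over $f\in\fF_\tau$,
\[
D_S(\mu)=(1+o(1))\big(|S|K(f)+L_S\big).
\]
In type (F), $D_S(\mu)=|S|K(\mu)+o(|S|)$, and $D_S(\mu)\asymp b$ if $K(\mu)=0$.
\end{prp}

\begin{rem}\label{rem:blend}
Independence between object and background matters only through the seam. For a fixed texture with $K>0$, part (b) remains true if the object is blended in, that is, under any joint law of $Y\sim\mu_S$ and $\xi\sim\nu$. This is checked at the end of Section~\ref{sec:pftex}.
\end{rem}

\section{Examples: convex, frayed and arbitrary shapes}\label{sec:shapes}

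\subsection{Convex shapes}\label{sec:convex}

Let $\cS$ consist of all intersections $S$ of $\Z^d$ with a convex set such that $|S|\ge\ell^d/\kappa'$. A line parallel to an axis meets $S$ in an interval, so $b\le2d\ell^{d-1}$ and the first condition in \eqref{eq:blob} holds. For large $\ell$ the convex hull of $S$ is full-dimensional. By Andrews' theorem \cite{Andrews}, a full-dimensional lattice polytope of volume $u$ has $O(u^{(d-1)/(d+1)})$ vertices. The vertices determine $S$, so
\[
\log N(b)=O\big(b^{d/(d+1)}\log b\big)=o(b).
\]
Thus $\cS$ is a class of blobs, and not knowing the convex shape is free as well.

\subsection{Frayed shapes: perfect camouflage}\label{sec:frayed}

Let $\nu$ be of type (F). Let $\cN$ be the set of sites on which $p_{\{0\}}(\cdot|x)$ depends, and put
\[
\alpha=1-\sum_{a\in A}\min_xp_{\{0\}}(a|x).
\]

\begin{thm}\label{thm:frayed}
Suppose that $\alpha|\cN|<1$. For every finite $\Lambda\subset\Z^d$ there is a random pair $(S,Y)$, independent of $\xi$, with the following properties.
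\begin{itemize}
\item[(i)] $S\supset\Lambda$, every site of $S$ is reached from $\Lambda$ by a path in $S$ with steps in $\cN$, and $\E|S\setminus\Lambda|\le Cb(\Lambda)$.
\item[(ii)] The field equal to $Y$ on $S$ and to $\xi$ elsewhere has law exactly $\nu$.
\end{itemize}
Consequently, for every $\delta>0$ there is a family $\cS$ that satisfies the first condition in \eqref{eq:blob} and $\log N(b)=O(b)$, and for which the following holds. Whenever $\ell_n\to\infty$ and $\ell_n\le m/(2\log^4n)$, the minimax risk against arbitrary contents, on the sets of $\cC$ that contain a cube of side $\ell_n$, is at least $1-\delta-o(1)$.
\end{thm}

A fringe of bounded average thickness therefore makes an object of any size invisible, even if the position of the cube $\Lambda$ is known.

\subsection{Arbitrary shapes in a strongly dependent background}

Fraying does not always help. Take $d=2$ and the nearest-neighbor Gaussian field of \eqref{eq:nn}, with autoregression coefficient $\phi$. Then
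\[
\sigma^{-2}=\int\big(1-2\phi(\cos\omega_1+\cos\omega_2)\big)^{-1}\longrightarrow\infty\qquad\text{as }\phi\uparrow1/4.
\]
Let $\cS$ consist of all sets enclosed by a simple circuit of the dual lattice, so that $N(b)\le3^b$. If $\sigma^{-2}>1+8\log3$, then \eqref{eq:general} holds for some $\eps>0$ as soon as $b\ge C\log n$. Every object on such a set of $\cC$ is then detected, however rough its outline and whatever its content.

\section{Discussion}\label{sec:disc}

Our boundaries are exact to first order, for a fixed Markov background whose range has a known bound. Several questions remain.

\emph{Other backgrounds.} We do not treat a range that grows with $n$, which \cite{ABLV} allows for the object, or backgrounds that are not Markov. Nor do we treat backgrounds that approach white noise as $n$ grows.

\emph{Surface tension.} In type (G), Proposition~\ref{prp:area} gives $U_S$ in closed form. In type (F), the boundary is expressed through the finite-volume quantity $U_S$. We have not shown that $U_S/\ell^{d-1}$ converges along cubes.

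\emph{The camouflage transition.} Section~\ref{sec:shapes} shows that rough objects can be hidden in some backgrounds and not in others. It would be interesting to locate the transition within one model.

\emph{Computation.} The test evaluates partition functions and scans all shapes. We have not tried to make it fast.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results for finite-valued fields}

We use the following standard facts; see \cite[Ch.~15]{Georgii} and \cite[Sec.~6.9]{FV}. Let $A$ be finite, let $\mu$ be stationary, and let $b(S)/|S|\to0$, as is the case for blobs with $b\to\infty$. Write $\Ent$ for Shannon entropy. Then $\Ent(\mu_S)/|S|$ tends to the entropy rate $s(\mu)$, and $\log Z_S(x)/|S|$ tends to the pressure $P$, uniformly in $x$. If $e(\mu)$ is the mean energy per site, then $K(\mu)=P+e(\mu)-s(\mu)$. If $\mu$ is ergodic and $Y\sim\mu_S$, then $-\log\mu_S(Y)/|S|\to s(\mu)$ in $L^1$ \cite{Kieffer}.

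Call a function on $A^\Lambda$ \emph{$C$-Lipschitz} if changing one coordinate changes it by at most $C$.

\begin{lem}\label{lem:bern}
Let $Y\sim\mu$ be finite-valued and Bernoulli. For every $\delta>0$ there is $C_\delta$ such that $\E|F(Y)-\E F(Y)|\le\delta|\Lambda|+C_\delta$ for every finite $\Lambda$ and every $1$-Lipschitz function $F$ on $A^\Lambda$.
\end{lem}

\begin{proof}
Write $Y$ as an equivariant function of an i.i.d.\ field $\zeta$. By martingale convergence there are $t$ and an equivariant $Y'$ such that $Y_i'$ depends only on $\zeta$ within distance $t$ of $i$, and $\P\{Y_i\ne Y_i'\}\le\delta/4$. Then $\E|F(Y)-F(Y')|\le\delta|\Lambda|/4$. The variable $F(Y')$ depends on at most $(2t+1)^d|\Lambda|$ independent variables, each of which changes it by at most $(2t+1)^d$. The Efron--Stein inequality gives $\Var F(Y')\le(2t+1)^{3d}|\Lambda|$. Hence $\E|F(Y)-\E F(Y)|\le\delta|\Lambda|/2+\sqrt{(2t+1)^{3d}|\Lambda|}$, which suffices.
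\end{proof}

\begin{lem}\label{lem:code}
Let $\mu$ be finite-valued and stationary. For every $\delta>0$ there is $C_\delta$ such that $\KL(\mu_\Lambda\|g^*_\Lambda)\le\delta|\Lambda|+C_\delta$ for every blob $\Lambda$. If $\mu$ is Bernoulli, this holds for every finite $\Lambda$.
\end{lem}

\begin{proof}
It is enough to prove the bound with a constant multiple of $\delta$. Let $Y\sim\mu$. Given $r$, choose $\eta$ to be pointwise at least $e^{-\delta}$ times the marginal of $\mu$ on a cube of side $r$. At most $|\Lambda|$ tiles $B$ meet $\Lambda$. So, for every $z$,
\[
\KL(\mu_\Lambda\|g_\Lambda^*)\le\log\frac1{\pi(r,z,\eta)}+\delta|\Lambda|+\Sigma(Y),\qquad \Sigma(Y)=\sum_B\Ent(Y_{\Lambda\cap B})-\Ent(Y_\Lambda).
\]
The first term is bounded once $r$ and $\eta$ are fixed.

For blobs, choose $r$ so that a tile has entropy at most $r^d(s(\mu)+\delta)$. At most $b(\Lambda)$ tiles meet both $\Lambda$ and $\Lambda^c$. Therefore $\Sigma(Y)\le\delta|\Lambda|+r^db(\Lambda)\log|A|+o(|\Lambda|)$, and $b(\Lambda)=o(|\Lambda|)$.

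For Bernoulli $\mu$, take $Y'$ and $t$ as in the previous proof. By Fano's inequality we can arrange that $\Ent(Y_0|Y_0')$ and $\Ent(Y_0'|Y_0)$ are at most $\delta$. Then $\Sigma(Y)\le\Sigma(Y')+2\delta|\Lambda|$. Let $\Lambda'$ be the set of sites of $\Lambda$ whose ball of radius $t$ lies within one tile. Averaging over $z$ shows that $|\Lambda\setminus\Lambda'|\le2dt|\Lambda|/r$ for some $z$. The vectors $Y'_{\Lambda'\cap B}$ are independent, so $\Sigma(Y')\le|\Lambda\setminus\Lambda'|\log|A|$. This is at most $\delta|\Lambda|$ if $r$ is large.
\end{proof}

\subsection{The seam, and proof of Proposition~\ref{prp:area}}

By definition,
\begin{equation}\label{eq:G}
G_S(y,x)=H_S(y,x)-\bar H_S(y)+\log Z_S(x)-\log\bar Z_S.
\end{equation}
In type (F), only the $O(b)$ interactions that cross the seam contribute to $H_S-\bar H_S$. It follows that
\begin{equation}\label{eq:lip}
|G_S|\le Cb,\qquad\text{and $G_S$ is a $C$-Lipschitz function of }(y_\Delta,x_{\Delta'}).
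\end{equation}
In type (G), $\bar H_S(y)=\frac12y^\top Q_Sy$, so $\rho_S=\cN(0,Q_S^{-1})$ and
\begin{equation}\label{eq:GG}
G_S(y,x)=y^\top w+\tfrac12w^\top Q_S^{-1}w,\qquad w=Q_{S,S^c}\,x.
\end{equation}
Here $w$ is supported on $\Delta$. The spectra of $Q$, $\Gamma$ and their principal submatrices lie in a fixed compact subset of $(0,\infty)$. In particular, $\|\Cov(w)\|\le C$ when $x=\xi$.

\begin{lem}\label{lem:conc}
In type (F), for every $\delta>0$ there is $C_\delta$ such that $\E|G_S(y,\xi)-U_S|\le\delta b+C_\delta$ for all $S$ and $y$. In type (G), $\E(G_S(y,\xi)-U_S)^2\le C(b+\|y_\Delta\|_2^2)$.
\end{lem}

\begin{proof}
The mean is $U_S$ by \eqref{eq:equalizer}. In type (F), apply Lemma~\ref{lem:bern} on $\Delta'$, using \eqref{eq:lip}. In type (G), the first term of \eqref{eq:GG} has variance at most $C\|y_\Delta\|_2^2$. The second is a Gaussian quadratic form of rank at most $|\Delta|$ and bounded norm, so its variance is at most $Cb$.
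\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:area}]
The bound $U_S\le Cb$ follows from \eqref{eq:lip} and \eqref{eq:GG}.

\emph{Type (G).} Given the outside, $\xi_S$ has mean $-Q_S^{-1}w$ and covariance $Q_S^{-1}$. Hence $\Gamma_S=Q_S^{-1}+\Cov(Q_S^{-1}w)$, and $U_S=\frac12\E\,w^\top Q_S^{-1}w=\frac12\tr(Q_S\Gamma_S-I)$. The second formula follows from $\tr(Q_S\Gamma_S)=\sum_vq_v\gamma_v|S\cap(S+v)|$ and $\sum_vq_v\gamma_v=1$. If $\nu$ is not white, then $q_v\ne0$ for some $v\ne0$, and
\[
U_S\ge c\,\E\|w\|_2^2\ge c\|Q_{S,S^c}\|_F^2\ge c\,q_v^2\,|S\setminus(S+v)|\ge c|S|/\ell.
\]

\emph{Type (F).} If $\nu$ is not white, then $p_{\{0\}}(\cdot|x)$ depends on $x_v$ for some $v$ with $1\le|v|\le h$. Let $B_0=\{-h,\dots,h\}^d$. For every boundary condition $x$, the law $p_{B_0}(\cdot|x)$ is strictly positive, and under it the conditional law of site $0$ depends on site $v$. So it is not a product across any bipartition of $B_0$ that separates $0$ from $v$. There are finitely many bipartitions and relevant boundary conditions, and product laws form a compact set. Hence there is $c_0>0$ such that
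\begin{equation}\label{eq:c0}
\KL\big(\lambda\,\|\,p_{B_0}(\cdot|x)\big)\ge c_0
\end{equation}
for every $x$ and every $\lambda$ that is a product across such a bipartition.

By \eqref{eq:geom}, at least $|S|/\ell$ sites $i\in S$ have $i+v\notin S$. Choose among them a set $I$ with mutual distances greater than $3h$ and $|I|\ge c|S|/\ell$. The boxes $B_i=i+B_0$, $i\in I$, are more than $h$ apart. If $B$ is their union, $p_B(\cdot|x)$ is therefore the product of the $p_{B_i}(\cdot|x)$.

Let $\bar\P=\rho_S\otimes\nu_{S^c}$, so that $U_S=\KL(\bar\P\|\nu)$. The chain rule, followed by superadditivity of the divergence from a product law, gives
\[
U_S\ge\sum_{i\in I}\bar\E\,\KL\Big(\bar\P(X_{B_i}\in\cdot\,|\,X_{B^c})\ \Big\|\ p_{B_i}(\cdot|X)\Big).
\]
Under $\bar\P$, the vectors $X_{B_i\cap S}$ and $X_{B_i\setminus S}$ are independent given $X_{B^c}$. This bipartition separates $i$ from $i+v$, so each term is at least $c_0$ by \eqref{eq:c0}.
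\end{proof}

\subsection{Proofs of Proposition~\ref{prp:lower} and Theorem~\ref{thm:lower}}

\begin{proof}[Proof of Proposition~\ref{prp:lower}]
Choose $M=n^{1-o(1)}$ translates $S_1,\dots,S_M\in\cC$ of $S_n$ that are more than $h$ apart. Their likelihood ratios are $\cL_j=\lambda_n(X_{S_j})/p_{S_j}(X_{S_j}|X)$. Let $\mathcal F$ be generated by the pixels outside $\bigcup_jS_j$. Under $\P_0$ and given $\mathcal F$, the $\cL_j$ are independent with mean one.

Put $\cL_j'=\cL_j\mathbf 1\{\cL_j\le n^{1-\eps}\}$ and $a_j=\E_0[\cL_j'|\mathcal F]\le1$. By a change of measure and stationarity,
\[
\E_0(\cL_j-\cL_j')=\E_0(1-a_j)=\P\{J>(1-\eps)\log n\}=:\delta_n.
\]
Also $\Var_0(\cL_j'|\mathcal F)\le n^{1-\eps}$. Therefore $\bar\cL=M^{-1}\sum_j\cL_j$ satisfies
\[
\E_0|\bar\cL-1|\le2\delta_n+\sqrt{n^{1-\eps}/M}\to0.
\]
The minimax risk is at least the Bayes risk under the uniform prior on the $S_j$, which is $1-\frac12\E_0|\bar\cL-1|$.
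\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Proposition~\ref{prp:area} gives $b\le C\log n$, and so $\ell\le C\log n$. For $\lambda=\rho_S$ we have $J=G_S(Y,\xi)$, and in type (G) also $\E\|Y_\Delta\|_2^2\le Cb$. Lemma~\ref{lem:conc} yields $\E|J-U_S|=o(\log n)$. Apply Proposition~\ref{prp:lower} with $\eps/2$.
\end{proof}

\subsection{Estimating the background}\label{sec:est}

Fix a training cube $W\in\{V_1,V_2\}$.

In type (F), fix a state $o\in A$. We may take the potential to be normalized so that $\Phi_B$ vanishes whenever a site of $B$ is in state $o$; this does not increase its range. With $i$ the lexicographically first site of $B$, M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\Phi_B(x)=-\sum_{i\in B'\subset B}(-1)^{|B\setminus B'|}\log\frac{p_{\{i\}}(x_i|x^{B'})}{p_{\{i\}}(o|x^{B'})},
\end{equation}
where $x^{B'}$ equals $x$ on $B'$ and $o$ elsewhere. Let $W'$ be the set of sites of $(2h+1)\Z^d$ whose ball of radius $h$ lies in $W$. Estimate $p_{\{0\}}$ by conditional frequencies over $W'$, as in Besag's coding method \cite{Besag}. Inserting these in \eqref{eq:mobius}, for the sets $B$ of diameter at most $h$, defines $\hat\Phi$ and hence $\hat p$. To define $\hat\rho_S$, use $\hat\Phi$, and compute each expectation in $\bar H_S$ under the empirical law in $W$ of the pattern on a cube of side $h+1$.

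In type (G), $q$ is the unique solution of $\sum_{|v|\le h}q_v\gamma_{u-v}=\mathbf 1\{u=0\}$, $|u|\le h$. Let $\hat q$ solve the same system with the empirical autocovariances in $W$. It defines $\hat p_S$ and $\hat\rho_S=\cN(0,\hat Q_S^{-1})$.

In either type, if the recipe is undefined or $\hat q$ is not positive, use a fixed white background instead.

\begin{lem}\label{lem:est}
There are $\delta_n\to0$ and an event $\mathcal E_n$, determined by $\xi$ and of probability tending to one, on which the estimates computed from $\xi_W$ satisfy, for both cubes $W$, all $S\in\cC$ and all $\Lambda\subset S$,
\[
|\log\hat p_\Lambda(y|x)-\log p_\Lambda(y|x)|\le\frac{C\,b(S)}{\log n},\qquad|\log\hat\rho_S(y)-\log\rho_S(y)|\le\delta_n\,b(S).
\]
This holds for all $x,y$ in type (F), and for all $x,y$ with entries bounded by $\log n$ in type (G).
\end{lem}

\begin{proof}
Let $e_n=n^{-1/2}\log n$. Since $m\le n^{1/2}$ and $|S|\le\ell b$, every $S\in\cC$ satisfies
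\begin{equation}\label{eq:en}
e_n|S|\log^2n\le b/\log n.
\end{equation}

\emph{Type (F).} The neighborhoods of the sites of $W'$ are disjoint. Given everything outside such a neighborhood, each pattern on it has probability at least $c$. So, with probability tending to one, every pattern surrounds at least $cn$ sites of $W'$. Given the field off $W'$, the values on $W'$ are independent with laws $p_{\{i\}}(\cdot|\xi)$. By Hoeffding's inequality and \eqref{eq:mobius}, $\|\hat\Phi-\Phi\|_\infty\le Ce_n$ with probability tending to one. Then $H_\Lambda$ and $\log Z_\Lambda$ are estimated within $Ce_n|S|$. The empirical pattern law is consistent by the ergodic theorem, and it enters only $O(b)$ terms of $\bar H_S$. So $\bar H_S$ and $\log\bar Z_S$ are estimated within $Ce_n|S|+o(b)$.

\emph{Type (G).} The empirical autocovariances have variance $O(1/n)$, because $f_0$ is bounded. Thus $\|\hat Q-Q\|\le Ce_n$ with probability tending to one. Each term of
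\[
-\log p_\Lambda(y|x)=\tfrac12y^\top Q_\Lambda y+y^\top w+\tfrac12w^\top Q_\Lambda^{-1}w-\tfrac12\log\det(Q_\Lambda/2\pi)
\]
then changes by at most $Ce_n|S|\log^2n$. Finally, $\rho_S=p_S(\cdot|0)$.

In both types, \eqref{eq:en} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\textbf{Under the null hypothesis.} There are at most $nN(b)$ sets of perimeter $b$ in $\cC$. In type (G), the first event in \eqref{eq:wild} has vanishing probability. Moreover $\E_0\exp(\|X_\Delta\|_2^2/(4\|f_0\|_\infty))\le2^{|\Delta|/2}$. So the second event has probability at most
\[
\sum_bnN(b)\exp\big(Cb-c(b+\log n)^{3/2}\big)\to0.
\]
Now let $E_S=(\hat\rho_S+\hat g_S)(X_S)/(2p_S(X_S|X))$, with the true $p_S$ in the denominator. The numerator uses only $X_{V(S)}$ to choose a probability density, and $V(S)\cap S=\emptyset$. Hence $\E_0[E_S|X_{V\setminus S}]=1$. On $\mathcal E_n$, and off the events \eqref{eq:wild}, we have $T_S\le\log E_S+Cb/\log n$. For large $n$, Markov's inequality and a union bound give
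\[
\P_0\{\hat\psi=1\}\le o(1)+\sum_bnN(b)\,\frac{e^{-\sqrt{\log n}}}{n\,b^2N(b)}\to0.
\]

\textbf{Under the alternative.} By conditioning, we may assume that $Y=y$ is deterministic. Condition \eqref{eq:general} and Proposition~\ref{prp:area} give $b\ge c\log n$. The cube $V(S)$ contains only background, so Lemma~\ref{lem:est} applies to the estimates used for $S$.

In type (G), the test rejects if an event in \eqref{eq:wild} occurs. We may therefore assume that $\|y_\Delta\|_2^2\le Cb^{3/2}$, and work on the event that all pixels are bounded by $\log n$. On $\mathcal E_n$,
\[
T_S\ge G_S(y,\xi)-\log2-\delta_nb-Cb/\log n.
\]
By Lemma~\ref{lem:conc}, $G_S(y,\xi)\ge U_S-\eps b/2$ with probability tending to one, uniformly in $S$ and $y$. Since $t_S=\log n+\log N(b)+o(b)$, condition \eqref{eq:general} then gives $T_S>t_S$ for large $n$.

For the last assertion, suppose that $U_S\ge(1+\eps)\log n$ and $U_S\ge cb$. A convex combination of these bounds gives $U_S\ge(1+\eps/2)\log n+c'b$ for some $c'>0$. As $b\ge c\log n$ and $\log N(b)=o(b)$, condition \eqref{eq:general} holds for large $n$ with a smaller $\eps$. \qed

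\subsection{Proof of Proposition~\ref{prp:eval}}

\textbf{Type (F).} We have $J=\log\mu_S(Y)+H_S(Y,\xi)+\log Z_S(\xi)$, and $H_S(Y,\xi)=\sum_{B\subset S}\Phi_B(Y)+O(b)$. The mean ergodic theorem and the facts recalled before Lemma~\ref{lem:bern} give
\begin{equation}\label{eq:vol}
\E\big|J-|S|K(\mu)\big|=o(|S|).
\end{equation}
This proves the first claim. If $K(\mu)=0$, then $\mu$ is a Gibbs measure for $\Phi$, so $\mu_S(y)=\int p_S(y|x)\,\mu(dx)$. Equivalently,
\begin{equation}\label{eq:phase}
\log\frac{\mu_S(y)}{\rho_S(y)}=\log\int e^{-G_S(y,x)}\,\mu(dx).
\end{equation}
By \eqref{eq:lip} this is at most $Cb$. Now \eqref{eq:equalizer} and Proposition~\ref{prp:area} give $cb\le D_S(\mu)\le Cb$.

\textbf{Type (G).} For a function $u$ on the torus, let $\bT(u)=(\hat u_{i-j})_{i,j\in S}$. From \eqref{eq:equalizer} and Proposition~\ref{prp:area},
\[
D_S(\nu)=U_S+\KL(\nu_S\|\rho_S)=2U_S-\tfrac12\log\det(Q_S\Gamma_S)=L_S.
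\]
Since $\Gamma_S\succeq Q_S^{-1}$, the logarithm is nonnegative, and so $U_S\le L_S\le2U_S$.

Put $g=f-f_0$ and $K=K(f)$, and note that $K\asymp\int g^2$. Applying \eqref{eq:equalizer} to both $\mu$ and $\nu$ gives
\[
D_S(\mu)-L_S=\KL(\mu_S\|\nu_S)+\tfrac12\tr\big[(Q_S-\Gamma_S^{-1})\bT(g)\big].
\]
The matrix $Q_S\Gamma_S-I=-Q_{S,S^c}\Gamma_{S^c,S}$ has nonzero rows only in $\Delta$. So $Q_S-\Gamma_S^{-1}$ has rank at most $Cb$ and bounded norm, and the trace term is $O(b\|g\|_\infty)$.

Let $f_t=f_0+tg$ and $u=u_t=g/f_t$. Taylor's formula in $t$ gives
\[
\KL(\mu_S\|\nu_S)=\frac12\int_0^1(1-t)\tr\big[(\bT(f_t)^{-1}\bT(g))^2\big]\,dt,\qquad K=\frac12\int_0^1(1-t)\Big(\int u_t^2\Big)dt.
\]
View functions on the torus as convolution operators on $\ell^2(\Z^d)$, and let $\Pi$ be the projection onto $S$. Then $\bT(g)-\bT(f_t)\bT(u)=\Pi f_t(I-\Pi)u\Pi$. The coefficients of $f_0$ decay exponentially, so \eqref{eq:geom} gives
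\[
\|\Pi f_t(I-\Pi)\|_F^2=\sum_v(\hat f_t)_v^2\,|S\setminus(S+v)|\le Cb.
\]
It follows that $\|\bT(f_t)^{-1}\bT(g)-\bT(u)\|_F\le C\sqrt b\,\|g\|_\infty$. Next,
\[
0\le|S|\int u^2-\tr\big[\bT(u)^2\big]=\sum_v\hat u_v^2\,|S\setminus(S+v)|\le Cb\,\|u\|_2\|\nabla u\|_2\le Cb\|g\|_\infty,
\]
because $\nabla u$ is uniformly bounded. Also $\|\bT(u)\|_F^2\le C|S|K$. Combining these bounds,
\[
\big|D_S(\mu)-L_S-|S|K\big|\le C\|g\|_\infty\Big(b+\sqrt{b\,|S|K}\Big).
\]
The functions $g$ are uniformly Lipschitz, so $\|g\|_\infty\le CK^{1/(d+2)}$. If $K\le\ell^{-1/2}$, the right side is at most $C\ell^{-1/(2d+4)}(b+|S|K)$. Otherwise $b\le\kappa\ell^{-1/2}|S|K$, and it is at most $C\ell^{-1/4}|S|K$. Since $L_S\ge cb$, the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:texture}}\label{sec:pftex}

Write $D=D_S(\mu)$, and recall that $D\ge U_S\ge cb$. Let $g_S$ be the density $\hat g_S$ with $p_{S^\circ}$ in place of $\hat p_{S^\circ}$. In type (G), $g_S=\hat g_S$.

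\begin{lem}\label{lem:tex}
For every $\delta>0$ there is $C_\delta$ such that, for all $S\in\cS$ and $\mu\in\fM$,
\[
\E|J-D|\le\delta D+C_\delta,\qquad\KL(\mu_S\|g_S)\le\delta D+C_\delta.
\]
\end{lem}

\begin{proof}
Only finitely many shapes have perimeter below a given bound. For these, both left sides and $D$ are bounded uniformly over $\fM$. It thus suffices to show that both left sides are $o(D)$ as $b\to\infty$. We use the decomposition
\begin{equation}\label{eq:split}
J=\log\frac{\mu_S(Y)}{\rho_S(Y)}+G_S(Y,\xi).
\end{equation}

\emph{Type (G).} Let $x_j$ be the eigenvalues of $Q_S\bT(f)$. They lie in a fixed compact subset of $(0,\infty)$. The first term of \eqref{eq:split} has variance
\[
\tfrac12\sum_j(x_j-1)^2\le C\sum_j(x_j-1-\log x_j)=2C\KL(\mu_S\|\rho_S)\le 2CD.
\]
The second has variance at most $Cb$ by Lemma~\ref{lem:conc}. So $\E|J-D|\le C\sqrt D$.

For large $\ell$, truncating and rounding the Fourier series of $f$ gives a polynomial $f'$ from the family in Section~\ref{sec:dict} with $\|f-f'\|_\infty\le C\ell^{-2/3}$. The eigenvalues of $\bT(f')^{-1}\bT(f)$ are within $C\ell^{-2/3}$ of $1$. The logarithm of the size of the family is $O(\ell^{d/3}\log\ell)$. Since $d\ge2$,
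\[
\KL(\mu_S\|g_S)\le C|S|\ell^{-4/3}+C\ell^{d/3}\log\ell=o(b).
\]

\emph{Type (F) with $K(\mu)>0$.} Here $D\asymp|S|$. The first bound follows from \eqref{eq:vol}. The second follows from Lemma~\ref{lem:code} and $g_S\ge g_S^*/2$.

\emph{Type (F) with $K(\mu)=0$.} By \eqref{eq:phase} and \eqref{eq:lip}, the first term of \eqref{eq:split} is a $C$-Lipschitz function of $Y_\Delta$. Lemma~\ref{lem:bern} for $\mu$, together with Lemma~\ref{lem:conc}, gives $\E|J-D|=o(b)$. Since $\mu$ is a Gibbs measure for $\Phi$, we have $\mu_S(y)=\mu_\Delta(y_\Delta)\,p_{S^\circ}(y_{S^\circ}|y_\Delta)$. Hence
\[
\KL(\mu_S\|g_S)\le\log2+\KL(\mu_\Delta\|g_\Delta^*)=o(b)
\]
by Lemma~\ref{lem:code}.
\end{proof}

\emph{Part (a).} If $D\le(1-\eps)\log n$, then $b\le C\log n$, and Lemma~\ref{lem:tex} gives $\E|J-D|=o(\log n)$. Apply Proposition~\ref{prp:lower} with $\eps/2$.

\emph{Part (b).} The type I error vanishes by Theorem~\ref{thm:upper}. Under $\P_{S,\mu_S}$, work on $\mathcal E_n$ and, in type (G), off the events \eqref{eq:wild}, on which the test rejects anyway. Lemma~\ref{lem:est} gives
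\[
T_S\ge J-\log\frac{\mu_S(Y)}{g_S(Y)}-\log2-\frac{Cb}{\log n}.
\]
The negative part of $\log(\mu_S/g_S)(Y)$ has mean at most $1$. So its positive part has mean at most $\KL(\mu_S\|g_S)+1$. By Lemma~\ref{lem:tex} and Markov's inequality, $T_S\ge(1-\delta)D$ with probability tending to one, for every fixed $\delta>0$ and uniformly over $\cA$. On the other hand, \eqref{eq:blob} gives
\[
t_S=\log n+o(b+\log n)\le\frac D{1+\eps}+o(D).
\]
Choosing $\delta<\eps/(1+\eps)$ completes the proof. \qed

\medskip
As for Remark~\ref{rem:blend}, the joint law of $Y$ and $\xi$ enters the proof of (b) only through the term $G_S(Y,\xi)$ in \eqref{eq:split}. Under any coupling, $\E|G_S(Y,\xi)|\le Cb$, by \eqref{eq:lip} or by \eqref{eq:GG} and the Cauchy--Schwarz inequality. This is $o(D)$ for a fixed texture with $K>0$.

\subsection{Proof of Theorem~\ref{thm:frayed}}

By the definition of $\alpha$, we can write $p_{\{i\}}(\cdot|x)=(1-\alpha)p^0+\alpha\,p^1(\cdot|x_{i+\cN})$, where $p^0$ and $p^1$ are probability laws and $p^0$ does not depend on $x$. Define a random procedure $\textsc{Refresh}(i)$, acting on configurations, as follows.
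\begin{itemize}
\item With probability $1-\alpha$, overwrite site $i$ with a draw from $p^0$.
\item With probability $\alpha$, first call $\textsc{Refresh}(j)$ for each $j\in i+\cN$, in a fixed order. Then overwrite site $i$ with a draw from $p^1$, given the current values on $i+\cN$.
\end{itemize}
Each call uses fresh randomness. The calls form a Galton--Watson tree with mean offspring $\theta=\alpha|\cN|<1$, so the procedure terminates almost surely.

Apply $\textsc{Refresh}(i)$ to $\xi$ for each $i\in\Lambda$ in turn. Let $S$ be the set of overwritten sites and $Y$ their final values. The procedure reads a site only after having overwritten it. By induction on the order of writing, every written value is a function of the procedure's own randomness, and so is the set $S$. Thus $(S,Y)$ is independent of $\xi$.

\emph{Proof of (ii).} Let $\textsc{Refresh}_t$ be the variant in which each call at depth $t$ simply resamples its site from $p_{\{j\}}$, given the current configuration. Such a resampling preserves $\nu$, so $\textsc{Refresh}_0$ preserves $\nu$.

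Suppose that $\textsc{Refresh}_t$ preserves $\nu$ at every site, and run $\textsc{Refresh}_{t+1}(i)$ on a configuration with law $\nu$. In both branches, the configuration just before the last overwriting has law $\nu$. The output therefore has the law obtained by resampling site $i$ of a $\nu$-configuration from $(1-\alpha)p^0+\alpha p^1=p_{\{i\}}$, and this law is $\nu$. So $\textsc{Refresh}_t$ preserves $\nu$ for all $t$. It agrees with $\textsc{Refresh}$ except with probability at most $\theta^t$, which proves (ii).

\emph{Proof of (i).} The inclusion and the connectivity are clear. A tree has $\theta^t$ calls at depth $t$ on average, and they lie within distance $ht$ of its root. At most $Cr^db(\Lambda)$ sites of $\Lambda$ are at distance $r$ from $\Lambda^c$. Hence
\[
\E|S\setminus\Lambda|\le\sum_{r\ge1}Cr^d\,b(\Lambda)\sum_{t\ge r/h}\theta^t\le Cb(\Lambda).
\]

\emph{The consequence.} Let $\cS$ consist of the sets $S$ for which there is a cube $\Lambda\subset S$, of some side $\ell_0$, such that $S$ is reached from $\Lambda$ as in (i), $\ell(S)\le2\ell_0$, and $|S\setminus\Lambda|\le Cb(\Lambda)/\delta$. For such a set,
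\[
2d\ell_0^{d-1}\le b(S)\le b(\Lambda)+2d|S\setminus\Lambda|=O(\ell_0^{d-1}),
\]
so the first condition in \eqref{eq:blob} holds. Given $\Lambda$, the set $S$ can be revealed by examining, one at a time, the $\cN$-neighbors of the sites already known to lie in it. This takes $O(\ell_0^{d-1})$ binary answers, and so $\log N(b)=O(b)$.

Take $\Lambda$ of side $\ell_n$ at the center of $V$. By Markov's inequality and a union bound over the trees, the random set $S$ lies in $\cC$ except with probability $\delta+\ell_n^d\,\theta^{\lfloor\ell_n/2h\rfloor}=\delta+o(1)$. By (ii), every test satisfies
\[
\P_0\{\psi=1\}+\P\{\psi=0\text{ on the image with }(S,Y)\text{ inserted}\}=1.
\]
Conditioning on $(S,Y)$, which is independent of $\xi$, shows that the risk is at least $1-\delta-o(1)$. \qed

\subsection{Proofs of Corollaries~\ref{cor:G} and~\ref{cor:F}}

Cubes form a class of blobs. Corollary~\ref{cor:G} follows from Theorem~\ref{thm:texture} and Propositions~\ref{prp:area} and~\ref{prp:eval}, with a density satisfying $K(f)=r$ for the lower bound. Along a subsequence on which $\ell$ is bounded, both $D_S(\mu)$ and $\ell^dr+L_S$ are bounded, and Theorem~\ref{thm:texture}(a) applies directly.

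For \eqref{eq:nn}, note that $q_0=\sigma^{-2}$ and $\gamma_0=1$. The identity $\sum_vq_v\gamma_v=1$ and symmetry give $-q_v\gamma_v=(\sigma^{-2}-1)/(2d)$ for each of the $2d$ unit vectors $v$. The sum of $|S\setminus(S+v)|$ over these vectors is $b$. Now use Proposition~\ref{prp:area}.

In Corollary~\ref{cor:F}, all the laws involved are Bernoulli by \cite{HJL}. The law in (a) is not a Gibbs measure at inverse temperature $\beta$, so $K(\mu)>0$. Those in (b) are, so $K(\mu)=0$. Parts (a) and (b) then follow from Theorem~\ref{thm:texture} and Proposition~\ref{prp:eval}. Part (c) follows from Theorems~\ref{thm:lower} and~\ref{thm:upper} and Proposition~\ref{prp:area}. Part (d) is Theorem~\ref{thm:frayed}, since $|\cN|=2d$ and $\alpha=\tanh(2d\beta)$. \qed

\end{document}
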